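# Approximation Algorithms and a Sharp Threshold for Fisher Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Fisher markets with separable piecewise-linear concave (SPLC) utilities, and ask for prices at which every buyer receives an optimal bundle and every good clears to within $\varepsilon$. This problem is known to be PPAD-complete for $\varepsilon<1/9$, and to our knowledge no polynomial-time algorithm was known for any $\varepsilon<1$. We give one. If each buyer's utility is nonlinear in at most $k$ goods, it runs in polynomial time for every $\varepsilon>k/(k+2)$. For $k=1$ this is optimal: we prove PPAD-completeness for every $\varepsilon<1/3$. For arbitrary SPLC markets we achieve every $\varepsilon>1/3$ when unsold supply is measured by its total value. Finally, Arrow-Debreu exchange markets with $k=1$ remain PPAD-complete up to $2/3$, which separates them from Fisher markets.

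## 1 Introduction

In a Fisher market [BS05], buyers with fixed budgets compete for divisible goods. An equilibrium sets prices so that each buyer obtains a favourite affordable bundle and demand meets supply. Linear utilities allow an equilibrium to be found in polynomial time [DPSV08, Orl10]. With *separable piecewise-linear concave* (SPLC) utilities, the simplest model of diminishing returns, the problem is PPAD-complete [CT09, VY11].

It is then natural to keep the bundles optimal and let demand differ from supply by a fraction $\varepsilon$. Deligkas, Fearnley, Hollender and Melissourgos [DFHM24b] proved that this is PPAD-complete for every $\varepsilon<1/11$, and later for every $\varepsilon<1/9$ [DFHM26]. At the other end, $\varepsilon=1$ is trivial, since very high prices will do. We know of no positive result in between, apart from the special cases that can be solved essentially exactly. So it was unclear whether tolerating a clearing error helps at all.

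**Our contribution.** We show that it does, and we find the exact point at which it starts to help in the simplest nonlinear markets.

Divide the goods that a buyer values into *classes*. All goods in which her utility is linear form one class, and each other good is a class of its own. The *width* of a market is the largest number of classes of any buyer. Linear markets have width 1. If each utility is nonlinear in at most $k$ goods, the width is at most $k+1$. The width places no limit on the number of linear goods, of linear pieces, or of buyers per good.

**Theorem 1.1.** *Given an SPLC Fisher market of width $r$ and a rational $\varepsilon>\frac{r-1}{r+1}$, an $\varepsilon$-approximate market equilibrium can be computed in time polynomial in the input size and $\bigl(\varepsilon-\frac{r-1}{r+1}\bigr)^{-1}$.*

Thus every market of bounded width can be cleared within a constant $\varepsilon<1$. This includes the hard instances of [DFHM24b], which have width 3. Every market with $m$ goods can be cleared within $1-1/(m+1)$. At width 2 the bound is best possible.

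**Theorem 1.2.** *For every constant $\varepsilon<1/3$, computing an $\varepsilon$-approximate market equilibrium of an SPLC Fisher market is PPAD-complete, even if each buyer values only two goods.*

So at width 2 the problem is PPAD-complete below $1/3$ and polynomial-time solvable above $1/3$. The same constant can be achieved at every width if the unsold supply is bounded in total value, instead of good by good.

**Theorem 1.3.** *Fix $\varepsilon>1/3$. For every SPLC Fisher market one can compute in polynomial time prices $p$ and optimal bundles whose total demand $d$ satisfies $d_j\le 1+\varepsilon$ for every good $j$, and $\sum_j p_jd_j\ge(1-\varepsilon)\sum_j p_j$.*

We do not determine the threshold for good-by-good clearing at width $r\ge3$. Our results place it between $1/3$ and $(r-1)/(r+1)$. In particular, it remains open whether one constant $\varepsilon<1$ works for all widths. The boundary case $\varepsilon=1/3$ is also open.

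**Technical overview.** The obstacle to an algorithm is the income effect: the price of one good determines how much money is left for the others. We maintain a floor and a ceiling for each price, and move them towards each other until they are equal.

To raise the floors, we let buyers *choose* according to the floors but *pay* according to the ceilings. This is a minimum-cost flow problem. It identifies money that is committed to goods whose prices are already final. The uncommitted money is at most about $1-\varepsilon$ times the sum of the unsettled ceilings.

To lower the ceilings, we assume that a buyer may spend all her uncommitted money on each one of her classes. This is a linear Fisher market with reserve prices, and it counts each unit of uncommitted money at most $r$ times. Since $1+\varepsilon$ units of each good may be sold, the sum of the unsettled ceilings shrinks by a factor of about $r(1-\varepsilon)/(1+\varepsilon)<1$ in each round. Prices are bounded below, so after polynomially many rounds no price is unsettled. The floors and ceilings meet exactly, which is why the bundles are exactly optimal.

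The same ratio, read in reverse, gives the lower bound. When $2(1-\varepsilon)>1+\varepsilon$, the inverter of [DFHM24b] can be tuned to output more money than is needed to trigger it. A chain of inverters then restores any signal to full strength.

**Arrow-Debreu exchange markets.** Chen and Teng [CT09] showed that Fisher markets are as hard as exchange markets at inverse-polynomial accuracy. At constant accuracy the two models differ.

**Theorem 1.4.** *For every constant $\varepsilon<2/3$, computing an $\varepsilon$-approximate market equilibrium of an SPLC exchange market is PPAD-complete, even if each trader values at most two goods.*

### 1.1 Related work

Polynomial-time algorithms are known for linear Fisher and exchange markets [DPSV08, Orl10, Jai07, DM15], for weak gross substitutes [CPV05], and for SPLC markets with a constant number of goods or buyers [DK08].

A different relaxation keeps clearing exact and weakens optimality. Garg, Tao and Végh [GTV25] obtain $1/2$-optimal bundles from Nash welfare. Nearly optimal bundles are PPAD-hard to find under the PCP-for-PPAD conjecture [DFHM26], a proof of which was recently announced [Ope26]. We do not use that conjecture.

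For exchange markets, hardness is due to [CDDT09], and for constant $\varepsilon$ to [Rub18, DFHM24b]. Our reductions start from Pure-Circuit [DFHM24a], and they take the inverter and its "anti-endowment" from [DFHM24b]. Tight bounds have recently been obtained for generalized circuits [KM26] and for pacing equilibria [Liu26].

Our algorithms use several classical ideas. Routing money at logarithmic cost goes back to Shmyrev [Shm09] and Birnbaum, Devanur and Xiao [BDX11]. Coupled lower and upper iterations are standard for mixed monotone maps [GL87]. Theorem 1.3 rests on Hildenbrand's law of demand for uniformly distributed incomes [Hil83].

A discrete question with a similar gap is the existence of stable menus of public goods [FGH24]. There, a ratio below 2 between the upper and lower demand thresholds can be infeasible, while a ratio linear in the number of goods always suffices.

## 2 Preliminaries

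### 2.1 Fisher Markets

**Fisher markets.** There are $m$ goods, each in unit supply, and $n$ buyers. Buyer $i$ has a budget $e_i>0$, and we write $E=\sum_i e_i$. Her utility is $\sum_j u_{ij}(x_{ij})$, where each $u_{ij}$ is concave, non-decreasing and piecewise-linear with $u_{ij}(0)=0$. The pieces are listed in the input. As in [VY11, DFHM24b], we assume that each buyer has at least one strictly increasing $u_{ij}$.

**Approximate equilibria.** A bundle is *optimal* for $i$ at prices $p$ if it maximizes her utility subject to $p\cdot x_i\le e_i$. The *demand* for good $j$ is $d_j=\sum_i x_{ij}$. An *$\varepsilon$-approximate market equilibrium* consists of prices and optimal bundles with $|d_j-1|\le\varepsilon$ for all $j$. Finding one is in PPAD [VY11].

For $\varepsilon<1$, put $\kappa=(1+\varepsilon)/(1-\varepsilon)$. In Sections 3, 4 and 6 we measure goods in units of $1-\varepsilon$, so that clearing reads $1\le d_j\le\kappa$. Note that $\varepsilon>\frac{r-1}{r+1}$ is equivalent to $\kappa>r$.

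**Greedy bundles.** A *segment* $\sigma$ of buyer $i$ is a maximal linear piece of some $u_{ij}$ with positive slope $u_\sigma$. Its length may be infinite, and every buyer has an infinite segment. We describe a bundle by the amount $x_\sigma$ bought from each segment. The segment is *saturated* if $x_\sigma$ equals its length.

At prices $q>0$, the *cost* of a segment $\sigma$ of good $j$ is $q_j/u_\sigma$. A bundle is *$q$-greedy* if no segment bought in a positive amount costs more than an unsaturated segment.

At prices $p>0$, a bundle is optimal exactly when it is $p$-greedy and $p\cdot x_i=e_i$. A $p$-greedy bundle that is too cheap can be enlarged to an optimal one, and one that is too expensive can be shrunk to an optimal one.

For a vector $c$ and a set $S$ of goods, write $c(S)=\sum_{j\in S}c_j$ and $c_S\cdot x=\sum_{j\in S}c_jx_j$.

**Lemma 2.1.** *Let $x$ be a $q$-greedy bundle and $x'$ a $q'$-greedy bundle of the same buyer. Let $c>0$ satisfy $c\cdot x\ge c\cdot x'$. If $q_j/q'_j<q_k/q'_k$ for all $j\in S$ and $k\notin S$, then $c_S\cdot x\ge c_S\cdot x'$.*

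*Proof.* Suppose not. Then some segment $\sigma$ of a good $j\in S$ has $x_\sigma<x'_\sigma$, and some segment $\tau$ of a good $k\notin S$ has $x_\tau>x'_\tau$. Greediness of $x$ gives $q_k/u_\tau\le q_j/u_\sigma$. Greediness of $x'$ gives $q'_j/u_\sigma\le q'_k/u_\tau$. Together these imply $q_k/q'_k\le q_j/q'_j$, a contradiction. ∎

### 2.2 The Pure-Circuit Problem

An instance consists of nodes and gates, and each node is the output of exactly one gate. A solution labels the nodes with $0$, $1$ or $\bot$ so that the following hold.

- **NOT:** if the input is in $\{0,1\}$, the output is its negation.
- **NAND:** if both inputs are $1$, the output is $0$. If some input is $0$, the output is $1$.
- **PURIFY:** at least one of the two outputs is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

The out-degree of a node is the total number of outputs of the gates that read it.

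**Theorem 2.2** ([DFHM24a]). *Pure-Circuit is PPAD-complete, even when all out-degrees are at most 2.*

## 3 Construction of the Algorithm

Fix a market of width $r$, and let $\kappa>r$.

**Free goods.** Suppose that the segments of a good have total length at most 1. We give this good price zero, saturate its segments, and hand the rest of one unit to an arbitrary buyer. This affects no budget, so we can delete the good. From now on, the segments of every good have total length greater than 1.

**Markets with fixed charges.** In our first subroutine, choices follow prices $q$ while payments follow a given vector $c$. A *slope ratio* is a quotient of two products, each of distinct segments' slopes. Its bit length is polynomial in the size of the market.

**Lemma 3.1.** *Given $c>0$, bounds $0<q^-\le q^+$, and a target $\theta>0$, one can compute in polynomial time prices $q\in[q^-,q^+]$ and $q$-greedy bundles $x_i$ with $c\cdot x_i=e_i$, such that*

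$$q_j>q_j^-\ \Rightarrow\ d_j\ge\theta,\qquad\qquad q_j<q_j^+\ \Rightarrow\ d_j\le\theta .$$

*Each $q_j$ is a coordinate of $q^-$ or $q^+$ times a slope ratio.*

*Proof.* We build a network in which buyer $i$ ships $e_i$ units of flow to a sink.

- A segment $\sigma$ of buyer $i$ for good $j$ gives an arc $i\to j$ of cost $-\log u_\sigma$. Its capacity is $c_j$ times the length of $\sigma$.
- Good $j$ has two arcs to the sink. The first has capacity $\theta c_j$ and cost $\log q_j^-$. The second has infinite capacity and cost $\log q_j^+$.

Every buyer has an infinite segment, so a feasible flow exists, and in any residual network every node can reach the sink. Take a minimum-cost flow, and let $x_\sigma$ be the flow on $\sigma$ divided by $c_j$. Let $\log q_j$ and $\log\beta_i$ be the residual distances from $j$ and from $i$ to the sink.

The triangle inequality on residual arcs shows that an unsaturated segment of $i$ costs at least $\beta_i$, and that a segment with positive flow costs at most $\beta_i$. So $x_i$ is $q$-greedy.

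The same inequality gives $q_j\le q_j^+$, with equality if the second arc of $j$ is used. It gives $q_j\le q_j^-$ if the first arc is unsaturated, and $q_j\ge q_j^-$ if $j$ receives flow. If $j$ receives no flow, its only residual out-arcs lead to the sink, so $q_j=q_j^-$. This proves the bounds on $q$ and both implications. A simple shortest path gives the stated form of $q_j$.

For the running time, note that the cost of a simple residual cycle is the logarithm of a rational number of polynomial bit length. It is therefore zero or at least $2^{-\mathrm{poly}}$ in absolute value. So if we round the costs to polynomially many bits, an optimal flow has no negative residual cycle under the true costs. We then compute the distances exactly by the Bellman-Ford algorithm, multiplying rationals instead of adding logarithms. ∎

**Markets of classes.** We regard classes of different buyers as distinct. Let $C$ be a class of buyer $i$. If $C$ is her linear class, let $v_j$ be her slope for $j\in C$. If $C$ is a nonlinear good $\{j\}$, let $v_j=1$. Define

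$$\pi_C(q)=\min_{j\in C}\,q_j/v_j ,$$

and call the minimizers the *best goods* of $C$ at $q$. In our second subroutine, each class acts as a separate linear buyer with its own budget, which we call its *allowance*.

**Lemma 3.2.** *Given allowances $y_C>0$ and floors $l>0$, one can compute in polynomial time prices $h\ge l$ and a division of each $y_C$ among the best goods of $C$ at $h$, such that good $j$ receives at most $\kappa h_j$ money, with equality if $h_j>l_j$.*

*Each $h_j$ is either a coordinate of $l$ times a slope ratio, or has bit length polynomial in that of the market, $\kappa$ and $y$.*

*Proof.* We form a linear exchange market with one extra good, called money. Class $C$ owns $y_C$ units of money and has utility $v_j$ per unit of $j\in C$. A seller owns $\kappa$ units of each original good. She has utility $l_j$ per unit of good $j$ and utility 1 per unit of money.

The seller values everything, and every class owns money and values something that the seller owns. So an equilibrium with positive prices exists, and it can be computed exactly in polynomial time [Jai07, DM15]. Scale it so that money has price 1, and let $h$ be the other prices.

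Only the seller wants money, so she buys it. Hence $l_j/h_j\le1$ for all $j$, and she keeps some of good $j$ only if $h_j=l_j$. This gives the required properties.

Finally, consider a connected component of the graph of positive payments from classes to goods. Within it, prices differ by slope ratios. Either some price in it equals its floor, or $\kappa$ times the sum of its prices equals the sum of its allowances. This gives the last claim. ∎

**Parameters.** Let $u_{\min}$ and $u_{\max}$ be the smallest and largest slopes of segments, and let $e_{\min}$ be the smallest budget.

| Parameter | Value | Role |
|---|---|---|
| $\eta$ | $\min\{1,(\kappa-r)/(3r)\}$ | slack, so that $\kappa\ge r(1+3\eta)$ |
| $\lambda$ | $e_{\min}u_{\min}/(2m\kappa u_{\max})$ | smallest price |
| $\theta_t$ | $1+\eta/t$ | demand target in round $t$ |
| $\omega$ | $\eta\lambda/n$ | rounding unit for allowances |

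**The algorithm.** Initially every floor is $l^0_j=\lambda$, and every class of buyer $i$ has allowance $e_i$. The initial ceilings $h^0$ come from Lemma 3.2. Round $t=1,2,\dots$ has four steps.

1. **Raise the floors.** Apply Lemma 3.1 with $c=q^+=h^{t-1}$, $q^-=l^0$ and $\theta=\theta_t$. Call the resulting prices $l^t$ and the bundles $x_i^t$.
2. **Update the allowances.** Call a class $C$ *closed* in round $t$ if $\pi_C(l^t)=\pi_C(h^{t-1})$, and *open* otherwise. Let $Y_i^t$ be the value, at the charges $h^{t-1}$, of the part of $x_i^t$ that lies in open classes. For each open class $C$ of buyer $i$, set
$$y_C\leftarrow\min\bigl\{y_C,\ \omega(\lfloor Y_i^t/\omega\rfloor+1)\bigr\}.$$
3. **Lower the ceilings.** Apply Lemma 3.2 with the current allowances and the floors $l^t$. Call the resulting prices $h^t$.
4. **Stop if $h^t=l^t$.** In that case set $p=h^t$, and use linear programming to find optimal bundles at $p$ with $1\le d_j\le\kappa$ for all $j$.

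## 4 Analysis

We first show that the floors and ceilings meet. We then show that the bundles sought in Step 4 exist.

### 4.1 Convergence of the prices

**Lemma 4.1.** *In every round, $l^{t-1}\le l^t\le h^t\le h^{t-1}$.*

*Proof.* We use induction on $t$. The subroutines guarantee $l^t\le h^{t-1}$ and $l^t\le h^t$.

*The floors do not fall.* This is clear for $t=1$. For $t\ge2$, suppose that $\min_j l^t_j/l^{t-1}_j<1$, and let $S$ be the set of minimizers. For $j\in S$ we have
$$\lambda\le l_j^t<l_j^{t-1}\le h_j^{t-1}.$$
So the demand for $j$ is at least $\theta_{t-1}$ in $x^{t-1}$, and at most $\theta_t$ in $x^t$.

Put $c=h^{t-1}$. By induction $c\le h^{t-2}$, so $c\cdot x_i^{t-1}\le e_i=c\cdot x_i^t$. Lemma 2.1 gives $c_S\cdot x_i^t\ge c_S\cdot x_i^{t-1}$ for every buyer. Summing over buyers yields $\theta_t\,c(S)\ge\theta_{t-1}\,c(S)$, which is false.

*The ceilings do not rise.* Suppose that $\max_j h_j^t/h_j^{t-1}>1$, and let $S$ be the set of maximizers. Each $j\in S$ has $h_j^t>h_j^{t-1}\ge l_j^t$. So $S$ receives exactly $\kappa h^t(S)$ money in Step 3.

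If a class has a best good in $S$ at $h^t$, then all its best goods at $h^{t-1}$ lie in $S$. When $h^{t-1}$ was computed, such a class therefore paid its whole allowance into $S$, and allowances never increase. Hence $\kappa h^t(S)\le\kappa h^{t-1}(S)$, a contradiction. ∎

It follows that a class, once closed, stays closed. The next lemma is the only place where the width matters.

**Lemma 4.2.** *The algorithm stops after $O(1+\eta^{-1}\log(E/\lambda))$ rounds.*

*Proof.* Let $V_t=\{j:l_j^t<h_j^t\}$ and $U_t=\{j:l_j^t<h_j^{t-1}\}$. By Lemma 4.1, $V_t\subseteq U_t\subseteq V_{t-1}$. Suppose that $V_t\neq\emptyset$.

Within an open class $C$, the bundle $x_i^t$ buys only best goods at $l^t$. This is trivial for a single good. For the linear class it follows from greediness, because linear segments are never saturated. Such a good $j$ satisfies
$$l^t_j/v_j=\pi_C(l^t)<\pi_C(h^{t-1})\le h_j^{t-1}/v_j,$$
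so $j\in U_t$. Goods in $U_t$ have demand at most $\theta_t\le1+\eta$ in $x^t$. Therefore
$$\sum_i Y_i^t\le(1+\eta)\,h^{t-1}(U_t).$$

Now consider Step 3. If a closed class $C$ pays for good $j$, then
$$h_j^t/v_j=\pi_C(h^t)=\pi_C(l^t)\le l_j^t/v_j,$$
so $j\notin V_t$. All money that reaches $V_t$ thus comes from open classes. Buyer $i$ has at most $r$ of these, each with allowance at most $Y_i^t+\omega$. Also $n\omega=\eta\lambda\le\eta\,h^{t-1}(U_t)$. We obtain
$$\kappa\,h^t(V_t)\ \le\ r\sum_i(Y_i^t+\omega)\ \le\ r(1+2\eta)\,h^{t-1}(V_{t-1}).$$

So $h^t(V_t)$ shrinks by the factor $(1+2\eta)/(1+3\eta)$ in every round. It starts at $h^0(V_0)\le rE/\kappa\le E$, and it exceeds $\lambda$ as long as $V_t$ is non-empty. ∎

### 4.2 Existence of the allocation

Let $p$ be the final prices. By Lemma 4.1, $l^t\le p\le h^{t-1}$ in every round.

**Lemma 4.3.** *There are optimal bundles at $p$ with $d_j\ge1$ whenever $p_j>\lambda$.*

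*Proof.* In the last round $l^t=p$. The bundles $x_i^t$ are $p$-greedy and meet these demand bounds. They satisfy $p\cdot x_i^t\le h^{t-1}\cdot x_i^t=e_i$, so they can be enlarged to optimal bundles. ∎

**Lemma 4.4.** *There are optimal bundles at $p$ with $d_j\le\kappa$ for all $j$.*

*Proof.* Fix a buyer $i$. In this proof we merge her linear class $C$, if she has one, into a single infinite segment whose cost at prices $q$ is $\pi_C(q)$.

Order her classes by the round in which they close, placing those that never close last. Let $z$ be the optimal bundle at $p$ obtained by buying segments in order of cost, with ties broken in favour of earlier classes.

We claim that, for every round $t$, the bundle $z$ spends at most $Y_i^t$ on the classes that are open in round $t$. Suppose not. Compare the money that $z$ spends at $p$ with the money that $x_i^t$ spends at the charges $h^{t-1}$. Both totals are $e_i$. So $z$ spends more than $x_i^t$ on some segment $\tau$ of an open class, and less on some segment $\sigma$ of a closed class.

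- The segment $\tau$ is bought in $z$. It is unsaturated in $x_i^t$, because it is infinite or because $p\le h^{t-1}$.
- The segment $\sigma$ is bought in $x_i^t$. It is unsaturated in $z$, because it is infinite or because its good has $p_j=h_j^{t-1}$.

The class of $\sigma$ is closed, $x_i^t$ is $l^t$-greedy, and $l^t\le p$. These three facts give, in order,
$$\mathrm{cost}_p(\sigma)=\mathrm{cost}_{l^t}(\sigma)\le\mathrm{cost}_{l^t}(\tau)\le\mathrm{cost}_p(\tau).$$
The class of $\sigma$ also precedes that of $\tau$. So $z$ would have saturated $\sigma$ before buying $\tau$. This contradiction proves the claim.

The final allowance of a class is either $e_i$, or exceeds $Y_i^t$ for some round $t$ in which the class was open. By the claim, $z$ spends at most the final allowance on each class.

Now divide the spending on the linear class among its best goods at $p$, in the proportions found in the last execution of Step 3. The bundle remains optimal. After doing this for all buyers, good $j$ receives no more money than it did in that step, which is at most $\kappa p_j$. ∎

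We combine the two allocations by an exchange argument in the style of Mendelsohn and Dulmage [MD58].

**Lemma 4.5.** *There are optimal bundles at $p$ with $1\le d_j\le\kappa$ for all $j$.*

*Proof.* Each buyer has a critical cost at $p$. Her optimal bundles saturate all cheaper segments, ignore all dearer ones, and distribute the remaining money arbitrarily among the segments of critical cost. In particular, the optimal allocations form an explicitly given polytope.

Let $J=\{j:p_j>\lambda\}$, and let $x^-$ be the allocation of Lemma 4.3, with demand $d^-$. Among the optimal allocations with $d\le\kappa$, which exist by Lemma 4.4, choose $x$ to minimize $\sum_{j\in J}p_j\max\{0,1-d_j\}$.

Suppose that $d_j<1$ for some $j\in J$. The difference between the money flows of $x^-$ and $x$ uses only critical segments and is balanced at every buyer. By flow decomposition, it contains a path that moves money to $j$ from a good $k$ with $d_k>d_k^-$. If $k\in J$, then $d_k>1$. Moving a small amount along this path preserves optimality and the upper bounds, and lowers the objective. This is impossible, so $d_j\ge1$ on $J$.

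Finally, suppose that $p_j=\lambda$ and $d_j<1$. The segments of $j$ have total length greater than 1, so some buyer $i$ has an unsaturated segment of cost at most $\lambda/u_{\min}$. Every good that she buys then has price at most $\lambda u_{\max}/u_{\min}$. She spends at most $m\kappa\lambda u_{\max}/u_{\min}<e_i$, a contradiction. ∎

*Proof of Theorem 1.1.* We may assume $\varepsilon<1$, since a solution for a smaller value is also a solution. Lemma 4.5 shows that the algorithm is correct. We have $\eta\ge\frac13\bigl(\varepsilon-\frac{r-1}{r+1}\bigr)$, so Lemma 4.2 gives the required bound on the number of rounds.

Each allowance is a budget or a smaller multiple of $\omega$, and so has polynomial bit length. By Lemmas 3.1 and 3.2, each price in round $t$ is a number of polynomial bit length times at most $2t+1$ slope ratios. Hence every step takes polynomial time. ∎

## 5 Matching Inapproximability at Width Two

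We now prove Theorem 1.2. We return to the original units, and write $a=1-\varepsilon$ and $b=1+\varepsilon$. We may assume that $\varepsilon$ is rational. Since $\varepsilon<1/3$, we can fix rationals $t$ and $\rho>1$ with
$$b/2<t<a\qquad\text{and}\qquad (b-t)\rho<t .$$
The construction also uses a large constant $A$, which is chosen last.

**Inverters.** The buyer $\mathrm{Inv}(\mathit{in},\mathit{out},c,e)$ has budget $e$ and utility $A\min\{x_{\mathit{in}},c\}+x_{\mathit{out}}$. We call $c$ her *cap*, and the money she spends on $\mathit{out}$ her *outlay*.

**Wires.** A wire from good $u$ to good $v$ has thresholds $(\mathit{lo},\mathit{hi})$, equal to $(\frac14,\frac12)$ or $(\frac12,1)$, and a length $N$. It introduces new goods $g_1,\dots,g_N$, and we write $g_{N+1}=v$. With $H_k=(3/t)\rho^{k-N}$, its buyers are
$$I_0=\mathrm{Inv}\bigl(u,\,g_1,\,a/4,\,a\cdot\mathit{hi}/4\bigr),\qquad I_k=\mathrm{Inv}(g_k,\,g_{k+1},\,t,\,tH_k)\quad(1\le k\le N).$$
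We take $N$ to be a constant so large that $(b-t)H_1\le a/16$. The wire is *negating* if $N$ is even, and *copying* if $N$ is odd.

**Gates.** Every node of the Pure-Circuit instance becomes a good.

- A NOT or NAND gate has one negating wire, with thresholds $(\frac14,\frac12)$, from each input to the output.
- A PURIFY gate has a copying wire from the input to each output. The first has thresholds $(\frac14,\frac12)$ and the second has thresholds $(\frac12,1)$.

We label node $v$ with $0$ if $p_v\le\frac14$, with $1$ if $p_v\ge1$, and with $\bot$ otherwise.

**Basic bounds.** Fix an $\varepsilon$-approximate equilibrium. Every good is the output of some inverter, so all prices are positive. No inverter exceeds her cap, and each spends her whole budget.

The caps on any one good sum to at most $\max\{t,a/2\}=t$. So if $M_j$ is the total outlay on good $j$, then clearing gives
$$M_j/b\ \le\ p_j\ \le\ M_j/(a-t).\tag{1}$$
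Budgets are at most 3, and each good is the output of at most two inverters. So all prices are bounded by a constant $P$ that does not depend on $A$. Put $\zeta=bP/A$. The constants in $O(\zeta)$ below depend only on $\varepsilon$.

**Lemma 5.1.** *An inverter's outlay is at least $e-c\,p_{\mathit{in}}$, with equality if she buys her full cap. If she does not, her outlay is at most $\zeta$.*

*Proof.* The first statement holds because she spends her whole budget. If she buys some of $\mathit{out}$ without reaching her cap, then greediness gives $p_{\mathit{out}}\le p_{\mathit{in}}/A\le P/A$. She buys at most $b$ units of $\mathit{out}$. ∎

Say that $I_k$ is *off* if her outlay is $O(\zeta)$. For $k<N$, say that she is *on* if her outlay is at least $(b-t)H_{k+1}$. Say that $I_N$ is *on* if her outlay is at least 2.

**Lemma 5.2.** *Let $A$ be large enough. If $p_u\le\mathit{lo}$, then $I_0,I_1,I_2,\dots$ are alternately on and off, starting with on. If $p_u\ge\mathit{hi}$, they alternate starting with off.*

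*Proof.* If $p_u\le\mathit{lo}$, the outlay of $I_0$ is at least $a(\mathit{hi}-\mathit{lo})/4\ge a/16$, so she is on. If $p_u\ge\mathit{hi}$, her full cap would exhaust her budget, so she is off by Lemma 5.1.

Suppose that $I_{k-1}$ is off. By (1), $p_{g_k}=O(\zeta)$. The outlay of $I_k$ is then at least $tH_k-O(\zeta)$. We have $tH_k>(b-t)H_{k+1}$ for $k<N$, and $tH_N=3$. So $I_k$ is on once $\zeta$ is small.

Suppose that $I_{k-1}$ is on. If $I_k$ does not buy her full cap, she is off. If she does, then clearing of $g_k$ gives $t+(b-t)H_k/p_{g_k}\le b$, that is, $p_{g_k}\ge H_k$. She then has no money left, so again she is off. ∎

*Proof of Theorem 1.2.* Call a wire on or off according to its last buyer. By (1), a node with an incoming wire that is on has price at least $2/b\ge1$. A node whose incoming wires are all off has price $O(\zeta)$, which is at most $\frac14$ for large $A$.

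By Lemma 5.2, a negating wire is on when its source has label $0$, and off when its source has label $1$. So the NOT and NAND gates are satisfied. For a copying wire the reverse holds, so a PURIFY gate copies an input in $\{0,1\}$ to both outputs.

For an arbitrary input $u$ of a PURIFY gate, there are two cases. If $p_u\ge\frac12$, the first output has label $1$. If $p_u\le\frac12$, the second output has label $0$.

The labels therefore solve the Pure-Circuit instance, and Theorem 2.2 gives PPAD-hardness. Membership in PPAD is due to [VY11]. ∎

## 6 Markets of Arbitrary Width

We now prove Theorem 1.3. We may assume $\varepsilon<1$. We use the rescaled units, so $\kappa>2$, and we scale the budgets so that $E=1$. It suffices to find prices with sum at most 1, together with optimal bundles that satisfy $d\le\kappa$. Indeed, then $\sum_jp_jd_j=1\ge\sum_jp_j$.

**Averaging over budgets.** For $p>0$, let $x_i(p,s)$ be the greedy bundle of buyer $i$ that costs $s$, under a fixed tie-breaking order. It is non-decreasing and piecewise-linear in $s$. So we can compute
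$$X(p)=\sum_i\frac1{e_i}\int_0^{2e_i}x_i(p,s)\,ds$$
exactly, and $p\cdot X(p)=2$. The next lemma is Hildenbrand's law of demand [Hil83], with a proof that needs no smoothness.

**Lemma 6.1.** *For all $p,q>0$, we have $(p-q)\cdot(X(p)-X(q))\le0$.*

*Proof.* Fix a buyer $i$, and let $W_p(s)$ be the utility of $x_i(p,s)$. This is an increasing bijection of $[0,\infty)$. Put $\varphi=W_q^{-1}\circ W_p$.

A bundle of utility $W_p(s)$ costs at least $\varphi(s)$ at $q$. Hence $q\cdot x_i(p,s)\ge\varphi(s)$, and symmetrically $p\cdot x_i(q,s)\ge\varphi^{-1}(s)$. Therefore
$$(p-q)\cdot\bigl(x_i(p,s)-x_i(q,s)\bigr)\le2s-\varphi(s)-\varphi^{-1}(s).$$
By Young's inequality, $\int_0^B\varphi+\int_0^B\varphi^{-1}\ge B^2$. So the integral of the right-hand side over $[0,2e_i]$ is at most zero. ∎

**Finding nearly equal price vectors.** Fix a rational $\gamma\in(0,\frac12)$ so small that
$$D:=\frac{2+2\gamma}{(1-2\gamma)(1-\gamma)^2}<\kappa .$$
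Put $\delta=\gamma/(2m+2)$, $\mu=\gamma/m$ and $\xi=(\gamma\delta\mu/3)^2$. Let $\Pi$ be the set of price vectors whose coordinates are at least $\mu$ and sum to $1-\gamma$. Define $F(p)=\gamma p-X(p)$.

On $\Pi$ we have $\|X(p)\|_\infty\le2/\mu$. So online gradient descent [Zin03], run with polynomial precision, produces in polynomial time points $p^1,\dots,p^T\in\Pi$ with
$$\frac1T\sum_tF(p^t)\cdot(p^t-q)\le\xi\qquad\text{for all }q\in\Pi.\tag{2}$$

**Lemma 6.2.** *One can compute a vector $c>0$ with $\sum_jc_j\le1-\gamma$ and a non-empty set $R$ of indices such that:*

1. *$c\le p^t\le(1+\delta)c$ for all $t\in R$;*
2. *for each good, the total demand of the bundles $z_i^t=x_i(p^t,(1+\delta)e_i)$, averaged over $t\in R$, is at most $D$.*

*Proof.* Let $\bar p$ be the mean of the points $p^t$. Average (2) over $q\in\{p^1,\dots,p^T\}$, symmetrize, and apply Lemma 6.1. This gives
$$\xi\ \ge\ \frac1{2T^2}\sum_{s,t}\bigl(F(p^t)-F(p^s)\bigr)\cdot(p^t-p^s)\ \ge\ \frac\gamma T\sum_t\|p^t-\bar p\|_2^2 .$$
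By Markov's inequality, the set $R=\{t:\|p^t-\bar p\|_2\le\delta\mu/3\}$ contains at least $(1-\gamma)T$ indices. The first property holds with $c=(1-\delta/3)\bar p$.

For the second property, choose $q\in\Pi$ with $q_j\ge1-2\gamma$. Since $p^t\cdot X(p^t)=2$ and $p^t\cdot q\le1$, inequality (2) gives
$$(1-2\gamma)\,\frac1T\sum_tX_j(p^t)\le2+\gamma+\xi\le2+2\gamma .$$
Restricting the average to $R$ loses a factor of at most $1/(1-\gamma)$. Finally, $x_i(p,s)$ is non-decreasing in $s$, so $X(p^t)\ge(1-\delta)\sum_iz_i^t$, and $\delta\le\gamma$. ∎

The bundles $z^t$ are greedy at slightly different prices. Lemma 3.1 replaces these by a single price vector.

*Proof of Theorem 1.3.* Apply Lemma 3.1 with charges $c$, bounds $q^-=c$ and $q^+=(1+\delta)^{m+1}c$, and target $\kappa$. Let $q$ and $x$ be the result. We claim that $q_j<q_j^+$ for every $j$.

Suppose not. List the number 1 and the $m$ ratios $q_j/c_j$ in increasing order. The list ends at $(1+\delta)^{m+1}$, so some two consecutive entries differ by a factor greater than $1+\delta$. Let $S$ be the set of goods above this gap. Each $j\in S$ has $q_j>c_j$, and hence $d_j\ge\kappa$.

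For $t\in R$, $j\in S$ and $k\notin S$, the gap and Lemma 6.2 give $p_j^t/q_j<p_k^t/q_k$. Also $c\cdot z_i^t\ge e_i=c\cdot x_i$. By Lemma 2.1, $c_S\cdot z_i^t\ge c_S\cdot x_i$. Summing over buyers and averaging over $R$ yields $D\,c(S)\ge\kappa\,c(S)$. This contradiction proves the claim.

It follows that $d_j\le\kappa$ for every $j$. Each $x_i$ is $q$-greedy and satisfies $q\cdot x_i\ge c\cdot x_i=e_i$, so it can be shrunk to an optimal bundle. Finally,
$$\sum_jq_j\le(1+\delta)^{m+1}(1-\gamma)\le(1+\gamma)(1-\gamma)\le1 .\qquad∎$$

## 7 Inapproximability for Arrow-Debreu Exchange Markets

**Exchange markets.** Here the unit supply of each good is owned by the traders, and a trader's budget is the value of her endowment. Approximate equilibria are defined as before.

The *economy graph* has an arc from $i$ to $i'$ if $i$ owns some of a good for which the utility of $i'$ is strictly increasing. We assume that this graph is strongly connected. Then an equilibrium exists, and the problem is in PPAD [VY11].

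In an exchange market, a high price does two things: it drains the buyers of the good and it enriches its owner. We use both effects along a wire.

*Proof of Theorem 1.4.* We modify the construction of Section 5.

*Parameters.* Since $\varepsilon<2/3$, we can choose a rational $t$ with $\max\{\varepsilon/2,a/2\}<t<a$. Then $b-t<1+t$, so there is a rational $\rho>1$ with
$$(b-t)\rho<t+1/\rho .$$
We keep $H_k=(3/t)\rho^{k-N}$ for $k\ge2$, and set $H_1=2bH_2/t$. As before, $N$ is so large that $(b-t)H_1\le a/16$.

*Endowments.* We add a money good, and a banker whose utility is the amount of money he receives. Let $Q$ exceed the sum of the budgets $e$ in the definitions of the inverters. An inverter with parameter $e$ now owns $e/Q$ units of money. In addition, for $2\le k\le N$, trader $I_k$ owns all of $g_{k-1}$. The banker owns everything else.

Every inverter owns money, so she has an arc to the banker. In each wire, the banker has arcs to $I_N$ and $I_{N-1}$, and $I_k$ has an arc to $I_{k-2}$ for $k\ge2$. So the economy graph is strongly connected.

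*Prices.* In an $\varepsilon$-approximate equilibrium all prices are positive. Scale them so that money has price $Q$. Then $I_0$ and $I_1$ have the budgets specified in Section 5, and for $k\ge2$ the budget of $I_k$ is $tH_k+p_{g_{k-1}}$.

Inequality (1) still holds for all goods other than money. Applying it along each wire bounds their prices by a constant $P$ that does not depend on $A$. So Lemma 5.1 holds, with $e$ replaced by the actual budget.

*Wires.* It remains to reprove Lemma 5.2. The argument for $I_0$ is unchanged. We show the following by induction on $k\ge1$:

- if $I_{k-1}$ is on, then $p_{g_k}\ge H_k-O(\zeta)$ and $I_k$ is off;
- if $I_{k-1}$ is off, then $p_{g_k}=O(\zeta)$ and $I_k$ is on.

Suppose that $I_{k-1}$ is on. If $k\ge2$, then $I_{k-2}$ is off, so $p_{g_{k-1}}=O(\zeta)$. Thus the budget of $I_k$ lies between $tH_k$ and $tH_k+O(\zeta)$. If she buys her full cap, clearing gives $p_{g_k}\ge H_k$ as before, and her outlay is $O(\zeta)$. Otherwise her outlay is at most $\zeta$. She then spends at least $tH_k-\zeta$ on fewer than $t$ units, so $p_{g_k}\ge H_k-\zeta/t$.

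Suppose that $I_{k-1}$ is off. Then $p_{g_k}=O(\zeta)$ by (1), so the outlay of $I_k$ is her budget minus $O(\zeta)$. For $k=1$ this budget is $2bH_2>(b-t)H_2$, and for $k=N$ it is at least 3. For $2\le k<N$, trader $I_{k-2}$ is on, so the budget is at least
$$tH_k+H_{k-1}-O(\zeta)\ \ge\ (t+1/\rho)H_k-O(\zeta).$$
Here $(t+1/\rho)H_k>(b-t)H_{k+1}$ by the choice of $\rho$. In each case $I_k$ is on once $\zeta$ is small.

The gates are now verified exactly as in the proof of Theorem 1.2. ∎

Theorems 1.1 and 1.4 show that, at width 2 and for every constant $\varepsilon$ with $1/3<\varepsilon<2/3$, Fisher markets are solvable in polynomial time while exchange markets are PPAD-complete.
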